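\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sign}{\operatorname{sign}}

\title[A direct proof of the Krushkal--Lee theorem]{A direct proof of the Krushkal--Lee\\ surgery theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Topological surgery in dimension four rests on the disk embedding theorem, which holds in simply-connected manifolds \cite{F} and for a class of ``good'' fundamental groups containing those of subexponential growth \cite{FQ}, \cite{FT}, \cite{KQ}. A recent preprint \cite{O} announces that non-abelian free groups are not good. Some surgery problems with free fundamental group can nevertheless be solved, by moving the surgery kernel into a simply-connected part of the manifold. Krushkal and Lee \cite{KL} did this for closed manifolds, under a hypothesis on the intersection form. This note gives a simpler proof of their theorem.

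Manifolds are topological unless called smooth. We write $\pi$ for the fundamental group, $\Lambda=\Z\pi$, and $\lambda$ for the $\Lambda$-valued intersection form on $\pi_2$. The form is {\em extended from the integers} if $\pi_2$ has a $\Lambda$-basis $a_1,\ldots,a_r$ with all $\lambda(a_i,a_j)\in\Z$.

\begin{theorem}\label{surgery}
Let $f\colon M\to X$ be a degree one normal map from a closed $4$-manifold to a $4$-dimensional Poincar\'e complex, orientable or not. Suppose that $\pi_1(X)$ is free, that the form of $X$ is extended from the integers, and that the Wall obstruction of $f$ is zero. Then the normal bordism class of $f$ contains a homotopy equivalence $M'\to X$. One may take $M'$ to be a connected sum of a simply-connected manifold and $S^3$-bundles over $S^1$.
\end{theorem}

The splitting result of \cite{KL} follows from the last assertion by the usual five-dimensional argument (compare \cite{CH}). We include this deduction for completeness and claim no novelty for it.

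\begin{corollary}\label{splitting}
A closed orientable $4$-manifold whose fundamental group is free of rank $n$, and whose form is extended from the integers, is $s$-cobordant to $Y\sharp^n(S^1\times S^3)$ for some simply-connected $Y$.
\end{corollary}

The idea of the proof of theorem \ref{surgery} is that the surgery kernel is an orthogonal complement, so it suffices to control the classes to which it is orthogonal. These are the pullbacks of the $a_i$ to $M$. Since their intersection numbers are integers, tubing turns them into surfaces whose union $\Sigma$ contains no essential loop of $M$. The $3$-manifolds dual to the free generators of $\pi$ can therefore be chosen to miss $\Sigma$. Surgery on circles makes these $3$-manifolds into spheres, leaving $\Sigma$ in a simply-connected summand. The orthogonal complement of $\Sigma$ is then generated in the same summand, where Freedman's theorem removes it.

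The earlier proofs that we know all begin with a structure theorem for the homotopy type of $X$. In \cite{KL} this is a map from $X$ to a wedge of circles and an Eilenberg--MacLane space, constructed using algebraic $3$-types, the Hilton--Milnor theorem and Whitehead products. The map is then used to follow the kernel while its spheres are cut and reassembled. Hegenbarth and Repov\v{s} \cite{HR} start from a homotopy decomposition of $X$ as a connected sum \cite{HRS} (see also \cite{H2}) and apply controlled surgery. Given that decomposition, one can instead apply \cite{Kh}, or compare normal invariants with those of the simply-connected summand. Here no structure theorem is needed: its place is taken by the tubing in lemma \ref{tubing}, and the decomposition of $X$ is part of the conclusion. We do not cut the kernel spheres or compute normal invariants.

Two of the ingredients are borrowed. Turning the dual $3$-manifolds into spheres by Kaplan's theorem is taken from \cite{KL}, and is related to the proofs of the stable Kneser conjecture \cite{H1}, \cite{KLT}. Tubing is classical; see \cite[Lemma 1]{B} for a closely related statement on $\pi_1$-null surfaces. What we add is to apply it to the classes coming from $X$, and to recover the kernel by orthogonality.

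\medskip

\noindent
{\bf Remark.} Besides the basic properties of surgery kernels \cite[Chapters 1, 2, 5]{W}, the proof of theorem \ref{surgery} quotes the following results. The last is needed only if $X$ is non-orientable.

\smallskip
\noindent
(A) A connected $4$-manifold is smoothable in the complement of a point \cite[\S 8.2]{FQ}.

\smallskip
\noindent
(B) A closed spin $3$-manifold contains a framed link such that surgery on it turns each component into $S^3$, and the spin structure extends over the trace of the surgery \cite{Ka}.

\smallskip
\noindent
(C) Every unimodular symmetric form over $\Z$ is realized by a closed simply-connected $4$-manifold. The Kirby--Siebenmann invariant is $\sign/8$ mod $2$ if the form is even, and can be prescribed if it is odd. If two such manifolds have the same invariant, every isometry of their forms is induced by a homeomorphism \cite{F}, \cite[\S 10.1]{FQ}. Hence, for $Y$ closed and simply-connected, any sum of $m$ hyperbolic planes in $H_2(Y)$ is the homology of the last $m$ summands in a decomposition $Y\cong Y'\sharp^m(S^2\times S^2)$. Also $E\sharp\overline E\cong\sharp^8(S^2\times S^2)$, where $E$ is the $E_8$-manifold.

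\smallskip
\noindent
(D) For the infinite cyclic group with non-trivial orientation character, the map from $L_4(\Z)\cong\Z$ to the Wall group $L_4(\Z[t^{\pm1}],-)$ has kernel $2\Z$ \cite[Chapters 12, 13A]{W}.

\medskip

We begin with the tubing lemma. Identify $\pi_2(M)$ with $H_2(\widetilde M)$. Up to sign, the coefficient of $g$ in $\lambda(x,y)$ is the intersection number of $x$ and $gy$ in $\widetilde M$.

\begin{lemma}\label{tubing}
Let $M$ be a connected smooth $4$-manifold with $\pi$ torsion-free, and let $x_1,\ldots,x_r\in\pi_2(M)$ satisfy $\lambda(x_i,x_j)\in\Z$ for all $i,j$. Then the $x_i$ are represented by closed connected oriented immersed surfaces $\Sigma_i$ in $\widetilde M$ such that $\Sigma_i\cap g\Sigma_j=\emptyset$ for all $i,j$ and all $g\neq1$.
\end{lemma}

\noindent
{\em Proof.} Start with immersed spheres whose projections to $M$ are in general position. Suppose $\Sigma_i$ meets $g\Sigma_j$, with $g\ne1$. Their intersection number is zero, so they meet in two points $p,q$ of opposite sign. These lie over different double points in $M$, since one double point can give two points of $\Sigma_i\cap g\Sigma_j$ only if $i=j$ and $g=g^{-1}$.

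Join $p$ to $q$ by an arc in $g\Sigma_j$ whose projection is embedded and meets no other double point. Remove small disks about $p$ and $q$ from $\Sigma_i$, and glue in the normal circle bundle of $g\Sigma_j$ over the arc. The new surface is oriented, because the signs were opposite, and is homologous to the old one. In $M$, two double points have disappeared and none has been created, so finitely many such moves prove the lemma. \qed

\bigskip

\noindent
{\em Proof of theorem} \ref{surgery}. After surgery below the middle dimension, $M$ is connected and $f$ is an isomorphism on $\pi_1$. Let $K$ be the kernel of $f_*$ on $\pi_2$. Note that $w_2(M)$ vanishes on $K$, since the stable normal bundle of $M$ is pulled back from $X$.

Let $x_i\in\pi_2(M)$ be Poincar\'e dual to the pullback of the Poincar\'e dual of $a_i$. Since $f$ has degree one, $f_*x_i=a_i$ and
\begin{equation}\label{umkehr}
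\lambda(z,x_i)=\lambda(f_*z,a_i)\qquad\text{for all } z\in\pi_2(M).
\end{equation}
The form of $X$ is nonsingular, because $H^2(\pi;\Lambda)=H^3(\pi;\Lambda)=0$. Hence $K$ is the orthogonal complement of the $x_i$, and the integer matrix $\lambda(x_i,x_j)=\lambda(a_i,a_j)$ is invertible.

Smooth $M$ away from a point by (A), and represent the $x_i$ by surfaces $\Sigma_i$ as in lemma \ref{tubing}. Their union projects homeomorphically onto a subset $\Sigma\subset M$, so every loop in $\Sigma$ is null-homotopic in $M$. We can therefore choose a map $M\to\vee^nS^1$, inducing an isomorphism on $\pi_1$, which sends $\Sigma$ and a neighborhood of the unsmoothed point to the wedge point. Make it transverse to one other point in each circle, and let $P$ be the preimage of these points. Then $P$ is a closed two-sided $3$-manifold, possibly disconnected, which misses $\Sigma$. Every loop in $P$ or in $M\smallsetminus P$ is null-homotopic in $M$.

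Call a singular disk $D$ in $M$ with boundary in $P$ {\em neutral} if $\lambda(D,\Sigma_i)=0$ for all $i$. We claim that $P$ has a spin structure with the following property:
\begin{equation}\label{spin}
\begin{array}{c}
\text{every loop in $P$ bounds a neutral disk}\\
\text{over which the spin structure on $TM|_P$ extends.}
\end{array}
\end{equation}
Attach $2$-cells to $P$ to make each component simply-connected, and extend the inclusion of $P$ to a map of the resulting complex $\widehat P$ into $M$. As the matrix $\lambda(x_i,x_j)$ is invertible, each cell can be made neutral by adding to it a $\Lambda$-linear combination of the $x_i$. The cells generate $H_2(\widehat P,P)$, so every disk in $(\widehat P,P)$ is now neutral, and every sphere in $\widehat P$ maps into $K$. Thus $w_2(M)$ pulls back to zero on $\widehat P$. Any spin structure on the pullback of $TM$ to $\widehat P$ restricts to one on $P$ satisfying (\ref{spin}).

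Apply (B) to this spin structure. It gives a framed link $L\subset P$, whose trace $V$ is a spin cobordism from $P$ to a disjoint union $S$ of $3$-spheres. Take a bicollar $P\times J$ missing $\Sigma$, where $J=[-1,1]$, and set
\[
N=\bigl(M\smallsetminus (P\times\operatorname{int}J)\bigr)\cup(V\times\partial J)\cup(S\times J).
\]
This is the result of surgery on $M$ along $L$, with trace $(M\times I)\cup(V\times J)$. It contains $\Sigma$ and $S=S\times 0$ as disjoint subsets.

To identify $N$, choose disks $D_1,\ldots,D_k$ as in (\ref{spin}) for the components of $L$. Pushing their double points off their boundaries by finger moves makes them disjoint and embedded, without changing their homotopy classes rel boundary. The surgery then replaces a $4$-ball around each $D_j$ by a punctured $S^2$-bundle over $S^2$. The second homology of this bundle is generated by the belt sphere $u_j$ and by the sphere $v_j$ formed from $D_j$ and the core of the handle. The spin structure extends over both halves of $v_j$, so $w_2(v_j)=0$ and the bundle is trivial. Thus $N\cong M\sharp^k(S^2\times S^2)$, and $f$ is normally bordant to its stabilization $f_1\colon N\to X$, which collapses the new summands. Moreover,
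\[
\lambda(z,\Sigma_i)=\lambda(f_{1*}z,a_i)\qquad\text{for all } z\in\pi_2(N).
\]
For spheres missing the $4$-balls this is (\ref{umkehr}). For $u_j$ and $v_j$ both sides vanish, since $u_j$ misses $\Sigma$ and $D_j$ is neutral. So the kernel $K_1$ of $f_{1*}$ is again the orthogonal complement of the $\Sigma_i$.

Up to homotopy, $N\smallsetminus S$ is $M\smallsetminus P$ with $2$-cells attached, so all its loops are null-homotopic in $N$. By van Kampen's theorem its components are also $\pi_1$-injective in $N$, and hence they are simply-connected. Joining them along a maximal tree in the dual graph of $S$ exhibits $N$ as $Y\sharp Z$, where $Y$ is simply-connected and contains $\Sigma$, and $Z$ is a connected sum of $S^3$-bundles over $S^1$. Therefore $\pi_2(N)=\Lambda\otimes H_2(Y)$, with the form extended from $H_2(Y)$. Each $\Sigma_i$ has a translate in $1\otimes H_2(Y)$, so
\[
K_1=\Lambda\otimes K_0,
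\]
where $K_0$ is the orthogonal complement in $H_2(Y)$ of the components of the immersed surface $\Sigma$. Since $K_1$ is a nonsingular quadratic form, $K_0$ is even and unimodular. The Wall obstruction of $f_1$, which is zero, is the image of $\sign(K_0)/8\in L_4(\Z)$.

If $X$ is orientable, the augmentation $\Lambda\to\Z$ shows that $\sign(K_0)=0$. If not, send the orientation-reversing free generators of $\pi$ to $t$ and the others to $1$; then (D) shows that $16$ divides $\sign(K_0)$. In this case stabilize $N$ by $\sharp^8(S^2\times S^2)\cong E\sharp\overline E$, and slide one of these two summands around an orientation-reversing loop missing $\Sigma$. This replaces $Y$ by $Y\sharp E\sharp E$ or by $Y\sharp\overline E\sharp\overline E$, as we choose, and changes $\sign(K_0)$ by $\pm16$. So in either case we may assume that $\sign(K_0)=0$.

An even unimodular form of signature zero is a sum of hyperbolic planes. By (C), $Y\cong Y'\sharp^m(S^2\times S^2)$, with $K_0$ the homology of the last $m$ summands. Their spheres thus form a $\Lambda$-basis of $K_1$. Surgery on one sphere in each summand gives a normal bordism from $f_1$ to a degree one map $Y'\sharp Z\to X$ which is an isomorphism on $\pi_1$ and $\pi_2$. By Poincar\'e duality this map is a homotopy equivalence. \qed

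\bigskip

\noindent
{\em Proof of corollary} \ref{splitting}. Apply theorem \ref{surgery} to the identity map of the given manifold $M$. This yields a normal bordism $W\to M\times I$ from the identity to a homotopy equivalence $Y\sharp^n(S^1\times S^3)\to M$. The Whitehead group of a free group vanishes. Also $L_5(\Lambda)\cong\Z^n$, with generators the images of the obstruction of $S^1\times E\to S^1\times S^4$ under the inclusions of the $n$ cyclic free factors \cite{C}.

Choose a circle in the interior of $W$ representing a free generator of $\pi$, and replace its neighborhood $S^1\times D^4$ by the product of $S^1$ with a punctured $E$ or $\overline E$. This adds or subtracts the corresponding generator of $L_5(\Lambda)$. We may thus assume that the obstruction of $W$ is zero, and five-dimensional surgery rel boundary turns $W$ into an $s$-cobordism. \qed

\end{document}
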